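\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}
\newtheorem*{htheorem}{Heuristic main theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proofpart}[2]{\par\medskip\noindent\emph{Part #1: #2}\par\nobreak\smallskip}

\title{Cartesian products of bifurcations and the Hilbert--Arnold problem on surfaces with a handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert--Arnold problem asks whether the number of limit cycles is bounded in a generic family of smooth vector fields with a compact finite-dimensional base. Recent preprints give a positive answer for the sphere and a negative one for the torus. We prove that the answer is negative for every closed surface with a handle, in particular for every closed surface of negative Euler characteristic. This settles the question for all remaining closed orientable surfaces. Five parameters are enough, and all singular points may be hyperbolic. The rest of the surface is hidden inside one loop of a figure-eight polycycle, whose singularity disappears under renormalization. With $g$ handles and $5g$ parameters, the limit bifurcation is a Cartesian product of $g$ families of smooth circle diffeomorphisms, and the number of limit cycles is unbounded in all the handles simultaneously.
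\end{abstract}

\section{Introduction}

Our subject is the number of limit cycles in generic families of vector fields on closed surfaces. We show that a single handle makes this number unbounded in locally generic families, whatever the rest of the surface looks like. The result and the idea of its proof are first described informally. Exact statements follow in Section~\ref{sec:def}.

\begin{definition}[Hilbert--Arnold property]
Let $M$ be a closed surface and $B$ a compact smooth manifold, possibly with boundary. A family with the base $B$ is a collection $V=\{v_b\mid b\in B\}$ of vector fields on $M$ that is $C^\infty$ jointly in $b$ and in the point of $M$. These families form a Baire space $\mathcal F(M,B)$ in the $C^\infty$ topology.

The surface $M$ has the Hilbert--Arnold property if, for every $B$, there is a residual set of families in each of which the number of limit cycles of $v_b$ is bounded uniformly in $b$.
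\end{definition}

\begin{remark}
Unless stated otherwise, ``smooth'' means $C^\infty$, and closeness of smooth objects refers to the $C^\infty$ topology.
\end{remark}

The Hilbert--Arnold problem was posed for the sphere, see \cite{I02}. Ilyashenko and Yakovenko \cite{IY} solved it for families with elementary singular points only, and Kaloshin \cite{K} made their cyclicity bound explicit. A preprint by Gulkanov \cite{G}, which relies on the finiteness of the Hilbert numbers \cite{O}, establishes the property for the sphere in full.

The torus behaves differently. Yakobson \cite{Ya} gave an analytic family of circle diffeomorphisms with no bound on the number of periodic orbits. Shilin \cite{S} recently showed that the absence of a bound is generic among smooth families with non-constant rotation number. By suspension, the torus does not have the Hilbert--Arnold property. This is the closest earlier result.

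Suspension is not available on a surface of negative Euler characteristic. There every field has singular points, and the return maps in a handle are not smooth at the separatrices. Bifurcations in a handle were studied in \cite{S19}, but we know of no earlier answer to the Hilbert--Arnold question for any such surface.

\begin{htheorem}
On any closed surface with a handle, locally generic five-parameter families contain fields with arbitrarily many limit cycles.
\end{htheorem}

Take a saddle with two separatrix loops. The first loop runs along the handle, and the second one encloses all the rest of the surface. Under five conditions this figure eight acts as a semistable cycle, although its return map is not even $C^2$. When the first loop breaks, orbits drift slowly past the figure eight. They meet the singularity when consecutive turns are extremely close to each other, and at that scale the singularity has almost no effect. In the limit we see a family of \emph{smooth} circle diffeomorphisms.

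The extension to several handles uses an idea of Bakiev and Ilyashenko \cite{BI}: bifurcations with disjoint supports can be separated by cut functions and treated as independent factors of a Cartesian product. Here different handles give independent factors. Two steps within a single handle resemble this idea. The five conditions are unfolded independently. A perturbation supported away from the figure eight changes the limit circle diffeomorphism at will and leaves these conditions intact. The theorems of \cite{BI} concern the sphere, and we do not apply them. Our product structure appears in a limit, not as an equivalence of families.

For a smooth semistable cycle, the limit family of circle maps is classical \cite{NPT}. What is new here is that a polycycle of finite codimension, with arbitrary topology inside it, gives the same smooth limit.

We do not know whether fewer than five parameters suffice on surfaces of negative Euler characteristic. Two closed surfaces also remain outside the scope of \cite{G} and of this paper.

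\begin{conjecture}
The projective plane and the Klein bottle have the Hilbert--Arnold property.
\end{conjecture}

\section{Definitions and results}\label{sec:def}

\subsection{Handles}

\begin{definition}[Handle]
A handle in $M$ is a compact subsurface diffeomorphic to a torus with an open disk removed.
\end{definition}

\begin{example}
The orientable surface of genus $g$ contains $g$ disjoint handles. The sphere with $n\ge1$ cross-caps contains $\lfloor (n-1)/2\rfloor$ of them. Hence the only closed surfaces without a handle are the sphere, the projective plane and the Klein bottle.
\end{example}

\subsection{Circle maps with a weak singularity}

We always work with lifts. A \emph{circle map} is an increasing homeomorphism $P$ of $\R$ with $P(x+1)=P(x)+1$. It is a \emph{circle diffeomorphism} if it is smooth and $P'>0$. Powers denote iterates.

\begin{definition}[Admissible maps]\label{def:adm}
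Let $C>0$ and $0<\delta<1/2$. A circle map $P$ is $(C,\delta)$-admissible if
\begin{itemize}
\item[(a)] $P$ is $C^1$ on $\R$ and smooth on $\R\setminus\Z$, with $P'>0$ and $P'(0)=1$;
\item[(b)] $P(x)>x$ for $x\notin\Z$;
\item[(c)] there are constants $C_1=C,\ C_2,\ C_3,\dots$ such that
\[
|(\log P')^{(i)}(x)|\le C_i|x|^{1/2-i}\qquad\text{for } 0<|x|\le\delta,\quad i\ge1.
\]
\end{itemize}
A map is called parabolic if it is admissible for some $C,\delta$ and $P(0)=0$.
\end{definition}

\begin{example}
The germ $x\mapsto x+\eps+x^2\log(1/|x|)$ at zero, with $\eps\ge0$, satisfies the local requirements of this definition. It is not $C^2$.
\end{example}

\subsection{Mather invariant}

The \emph{distortion} of an increasing diffeomorphism of an interval is the total variation of the logarithm of its derivative. The \emph{relative position} of $x$ in $[a,a']$ is $(x-a)/(a'-a)$. A map of distortion $d$ changes relative positions by at most $e^d-1$.

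\begin{definition}[Fatou coordinates]\label{def:fatou}
Let $P$ be parabolic. Its Fatou coordinates are two increasing smooth diffeomorphisms $\Phi_0,\Phi_1:(0,1)\to\R$ such that, for $j=0,1$,
\begin{itemize}
\item $\Phi_j\circ P=\Phi_j+1$;
\item the distortion of $\Phi_j$ on $[x,P(x)]$ tends to zero as $x\to j$.
\end{itemize}
The circle diffeomorphism $f=\Phi_1\circ\Phi_0^{-1}$ is called a Mather invariant of $P$.
\end{definition}

Fatou coordinates exist by Lemma~\ref{lem:fatou} below. Everything we say about them holds for any choice.

\begin{definition}[Rich diffeomorphisms]\label{def:rich}
A circle diffeomorphism $f$ is $N$-rich if there are $\theta\in\R$, integers $p$ and $q\ge1$, and points $u_0<u_1<\dots<u_{Nq}<u_0+1$ at which the function
\[
u\mapsto (f+\theta)^q(u)-u-p
\]
takes nonzero values of alternating signs.
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{main}
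Let a closed surface $M$ contain disjoint handles $T_1,\dots,T_g$, $g\ge1$, and let $\dim B\ge5g$. Then there are a nonempty open set $\mathcal U\subset\mathcal F(M,B)$, a continuous map $V\mapsto b(V)$ from $\mathcal U$ to $B$, and a residual subset $\mathcal R\subset\mathcal U$ with the following properties.
\begin{itemize}
\item[1.] All singular points of all fields of a family $V\in\mathcal U$ are hyperbolic.
\item[2.] Let $V\in\mathcal R$ and $N\ge1$. Every neighborhood of $b(V)$ contains a point $b$ such that $v_b$ has at least $N$ hyperbolic limit cycles in each of the handles $T_1,\dots,T_g$.
\end{itemize}
\end{theorem}

Every residual subset of $\mathcal F(M,B)$ meets $\mathcal R$, so the case $g=1$ gives the following.

\begin{corollary}
A closed surface other than the sphere, the projective plane and the Klein bottle does not have the Hilbert--Arnold property. The property fails for every base of dimension at least five.
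\end{corollary}

Together with \cite{G}, this says that the sphere is the only closed orientable surface with the property. Our proof does not depend on \cite{G} or \cite{O}.

\begin{remark}
By the first assertion of Theorem~\ref{main}, even the bound of \cite{IY} for families with elementary singular points does not extend to these surfaces.
\end{remark}

\section{Proof of the Main theorem modulo some auxiliary facts}

\subsection{A degeneracy of codimension five}

All the geometry is contained in the next statement. It is proved in Section~\ref{sec:eight}.

\begin{theorem}[Figure-eight theorem]\label{eight}
Let $T$ be a handle. There exist a smooth field $v_*$ on $T$ whose only singular point is an interior hyperbolic saddle, a circle $\Sigma\subset T$, constants $C,\delta$, a neighborhood $\mathcal N$ of $v_*$, and a map
\[
\Theta=(\eps,\Theta'):\mathcal N\to\R\times\R^4,\qquad \Theta(v_*)=0,
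\]
with the following properties.
\begin{itemize}
\item[(i)] On any smooth family of fields from $\mathcal N$, the map $\Theta$ is a smooth function of the parameters. This function depends continuously on the family in the $C^1$ topology. There are fields $w_1,\dots,w_5$, supported in the interior of $T$, such that $\mu\mapsto\Theta(v_*+\sum\mu_jw_j)$ has a nonsingular derivative at $0$.
\item[(ii)] Let $v\in\mathcal N$, $\Theta'(v)=0$ and $\eps(v)\ge0$. Then $\Sigma$ is transversal to $v$ and has a coordinate $x\in\R/\Z$ such that the orbit of each point $x\ne0$ returns to $\Sigma$ inside the interior of $T$. The first return map extends to a $(C,\delta)$-admissible map $P_v$ with $P_v(0)=\eps(v)$. The map $P_v$ depends continuously on $v$ in the uniform topology.
\item[(iii)] Let $\Theta(v)=0$, and let $K\subset(0,1)$ be compact. Suppose that a circle diffeomorphism $\psi$ is close enough to the identity and equals it outside $K+\Z$. Then there is a field $w_\psi$, supported in the interior of $T$, such that
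\[
\Theta(v+w_\psi)=0,\qquad P_{v+w_\psi}=\psi\circ P_v .
\]
Moreover, $w_\psi\to0$ as $\psi\to\id$.
\end{itemize}
\end{theorem}

\subsection{Facts about circle maps}

The next three statements are proved in Section~\ref{sec:circle}.

\begin{lemma}\label{lem:fatou}
Every parabolic map has Fatou coordinates.
\end{lemma}

\begin{theorem}[Transit theorem]\label{transit}
Let $P_n$ be $(C,\delta)$-admissible maps with the same $C,\delta$ and with $P_n(0)>0$. Suppose that they converge uniformly to a parabolic map $P$ with Fatou coordinates $\Phi_0,\Phi_1$ and Mather invariant $f$. Let $x_0,y_0\in(0,1)$ and integers $k_n\to\infty$ satisfy $P_n^{k_n}(x_0)-1\to y_0$. Put $\theta=\Phi_0(y_0)-\Phi_1(x_0)$. Then
\begin{equation}\label{eq:limit}
P_n^{k_n}-1\ \longrightarrow\ \Phi_0^{-1}\circ(f+\theta)\circ\Phi_0
\end{equation}
locally uniformly on $(0,1)$.
\end{theorem}

\begin{lemma}[Surgery lemma]\label{surgery}
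Let $P$ be parabolic and $N\ge1$. There are a compact set $K\subset(0,1)$ and circle diffeomorphisms $\psi$, arbitrarily close to the identity and equal to it outside $K+\Z$, such that $\psi\circ P$ is parabolic and has an $N$-rich Mather invariant.
\end{lemma}

\subsection{Product lemma}

Consider fields on $M$ whose restriction to each handle $T_i$ lies in a copy of $\mathcal N$. Let $\Theta_i=(\eps_i,\Theta_i')$ and $P_{i,v}$ be the objects of Theorem~\ref{eight} for $T_i$. Put $\mathbf\Theta=(\Theta_1,\dots,\Theta_g)$. We show that the $g$ limit parameters $\theta_i$ can be prescribed independently of each other.

\begin{lemma}[Product lemma]\label{product}
Let $\{v_b\}$ be a $5g$-parameter family of such fields, and let $b_0$ be a nondegenerate zero of $b\mapsto\mathbf\Theta(v_b)$. Let $f_i$ be a Mather invariant of $P_{i,v_{b_0}}$.
\begin{itemize}
\item[1.] For any $(\theta_1,\dots,\theta_g)\in\R^g$ there are $b_n\to b_0$ and $k_n\to\infty$ such that, for all $i$, the maps $P_{i,v_{b_n}}$ satisfy \eqref{eq:limit} with $f+\theta=f_i+\theta_i$.
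\item[2.] If all the $f_i$ are $(N+1)$-rich, then there are points $b$ arbitrarily close to $b_0$ such that $v_b$ has at least $N$ closed orbits in the interior of each handle.
\end{itemize}
\end{lemma}

\begin{proof}
Use $\mathbf\Theta$ as a chart near $b_0$ and put $\Theta_i'=0$ for all $i$. The remaining parameter is $\eps=(\eps_1,\dots,\eps_g)$. We let it range over a small cube $[0,\tau]^g$ and denote the return maps by $P_{i,\eps}$. Let $\Phi_{i,0},\Phi_{i,1}$ be the Fatou coordinates that define $f_i$. Put $x_0=1/2$ and $y_i=\Phi_{i,0}^{-1}(\Phi_{i,1}(x_0)+\theta_i)$.

On the face $\eps_i=0$ the map $P_{i,\eps}$ fixes $1$, so $P_{i,\eps}^k(x_0)<1$ for all $k$. On the face $\eps_i=\tau$ the function $P_{i,\eps}(x)-x$ is positive, and by compactness it has a positive lower bound. So $P_{i,\eps}^k(x_0)>2$ on this face for all large $k$.

The Poincar\'e--Miranda theorem \cite{Mi} says that a continuous map from a cube to $\R^g$ has a zero if, for each $i$, its $i$-th component has opposite signs on the two faces orthogonal to the $i$-th axis. Hence for every large $k$ there is a point of the cube with
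\[
P_{i,\eps}^k(x_0)=1+y_i,\qquad i=1,\dots,g .
\]
All coordinates of this point are positive. Let $\tau\to0$ and $k\to\infty$. Theorem~\ref{transit} gives the first assertion.

For the second one, take $\theta_i$ from Definition~\ref{def:rich} for $f_i$. Fix a handle, omit its index, and write $P_n$ for the return map of $v_{b_n}$. By \eqref{eq:limit},
\[
Q_n:=P_n^{qk_n-p}-q=P_n^{-p}\circ(P_n^{k_n}-1)^q\ \longrightarrow\ \Phi_0^{-1}\circ\big((f+\theta)^q-p\big)\circ\Phi_0
\]
locally uniformly on $(0,1)$. Put $z_j=\Phi_0^{-1}(u_j)$ for $0\le j\le(N+1)q$. For large $n$, all the $z_j$ lie in $I_n=[z_0,P_n(z_0))$, and $Q_n-\id$ alternates in sign at them. So $Q_n$ has at least $(N+1)q$ fixed points in $I_n$.

The orbit of such a point under $P_n:\R\to\R$ is invariant under the translation by $q$. It meets each interval $I_n+j$, $j\in\Z$, exactly once, because $P_n>\id$. Hence its projection to the circle is a periodic orbit with at most $q$ points in $I_n$. Thus the return map has at least $N+1$ periodic orbits. At most one of them contains $x=0$, and the others give distinct closed orbits of $v_{b_n}$.
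\end{proof}

\subsection{Proof of the Main theorem \ref{main}}

\begin{proof}
\proofpart{1}{the open set}

Place a copy of $v_*$ on each handle. Extend these fields to $M$ and perturb the extension outside the handles so that all its singular points become hyperbolic. Call the result $\hat v$. Theorem~\ref{eight}(i) gives five fields in each handle; denote all of them by $w_1,\dots,w_{5g}$. The derivative of $\mathbf\Theta$ along these fields is block diagonal and nonsingular.

Choose an embedded $5g$-dimensional ball $\Delta\subset B$. Take a smooth map $\pi:B\to\R^{5g}$ that vanishes at the center of $\Delta$ and whose restriction to $\Delta$ has a nonsingular derivative there. Put
\[
V_*=\Big\{\hat v+\sum\pi_j(b)w_j\ \Big|\ b\in B\Big\}.
\]
After multiplying $\pi$ by a small constant, all fields of $V_*$ have only hyperbolic singular points, and their restrictions to the handles lie in $\mathcal N$. These two properties are open. Shrink $\Delta$ and apply the inverse function theorem. We obtain a neighborhood $\mathcal U$ of $V_*$ in which both properties persist and the map $b\mapsto\mathbf\Theta(v_b)$ has exactly one zero $b(V)$ in $\Delta$. This zero is nondegenerate and continuous in $V$.

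\proofpart{2}{the residual set}

Fix a metric on $B$. Let $\mathcal O_N$ consist of those $V\in\mathcal U$ for which some $v_b$, with $\operatorname{dist}(b,b(V))<1/N$, has at least $N$ hyperbolic limit cycles in the interior of each handle. This set is open. We prove that it is dense in $\mathcal U$.

Take $V\in\mathcal U$ and put $v=v_{b(V)}$. In each handle apply Lemma~\ref{surgery} to the return map of $v$, and then apply Theorem~\ref{eight}(iii). The sum of the resulting perturbations is an arbitrarily small field $w$ with the following properties: $\mathbf\Theta(v+w)=0$, and all $g$ return maps of $v+w$ have $(N+1)$-rich Mather invariants. Add $w$ to every field of $V$. The new family $V+w$ lies in $\mathcal U$, and $b(V+w)=b(V)$ by uniqueness of the zero.

Apply Lemma~\ref{product} to the restriction of $V+w$ to $\Delta$. It gives a point $b$ within distance $1/N$ of $b(V)$ such that $v_b+w$ has $N$ closed orbits in the interior of each handle.

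It remains to make these orbits hyperbolic. Near each of them take a tubular coordinate $d$ that vanishes on the orbit, and add the field $\nu\varphi\,d\,\partial_d$. Here $\varphi$ is a cut function equal to $1$ near the orbit, and the supports of these functions are disjoint. The orbit survives, and the logarithm of its multiplier changes by $\nu$ times the period. So for small $\nu\ne0$ all these orbits are hyperbolic. Adding the same fields to the whole family, we get a family from $\mathcal O_N$ that is arbitrarily close to $V$.

The set $\mathcal R=\bigcap_N\mathcal O_N$ is residual in $\mathcal U$ and has the required property.
\end{proof}

\section{Proof of the statements about circle maps}\label{sec:circle}

\subsection{Existence of Fatou coordinates, proof of Lemma \ref{lem:fatou}}

The construction is classical \cite{Sz}. We check that the singularity does not spoil smoothness inside $(0,1)$.

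\begin{proof}
Fix $x_0\in(0,1)$, put $x_n=P^n(x_0)$, and define
\[
F_n(x)=\frac{P^n(x)-x_n}{x_{n+1}-x_n}.
\]
Take $J=[x_{-m},x_m]$ with any $m\ge1$. Let $J_n=P^n(J)$, and let $d_n$ be the distance from $J_n$ to $1$. Since $P'(1)=1$, we have $|J_n|\le d_n$ for large $n$. The intervals $J_n$ cover each point at most $2m+1$ times, and $(1-x)^{-1/2}$ is integrable. Hence
\begin{equation}\label{eq:sum}
\sum_{n\ge0}|J_n|\,d_n^{-1/2}<\infty .
\end{equation}
We use the identity
\begin{equation}\label{eq:chain}
\log (P^n)'=\sum_{l=0}^{n-1}(\log P')\circ P^l .
\end{equation}
By \eqref{eq:sum} and Definition~\ref{def:adm}(c), the distortion of $P^n$ on $J$ is bounded in $n$. So $(P^n)'=O(|J_n|)$ on $J$.

Suppose that $(P^n)^{(j)}=O(|J_n|)$ on $J$ for $1\le j\le i$. By the chain rule and Definition~\ref{def:adm}(c), the $i$-th derivative of $(\log P')\circ P^l$ on $J$ is
\[
O\Big(\sum_{j=1}^i d_l^{1/2-j}|J_l|^j\Big)=O\big(|J_l|\,d_l^{-1/2}\big).
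\]
Thus the $i$-th derivative of \eqref{eq:chain} converges uniformly on $J$. Differentiating $(P^n)'=\exp\log(P^n)'$, we also get $(P^n)^{(i+1)}=O(|J_n|)$. This completes an induction on $i$.

So $(\log F_n')'$ converges on $J$ with all derivatives. Since $F_n(x_0)=0$ and $F_n(x_1)=1$, the functions $F_n$ converge with all derivatives, locally uniformly on $(0,1)$, to a smooth function $\Phi_1$ with $\Phi_1'>0$. Next,
\[
F_n(P(x))-1=F_{n+1}(x)\,\frac{x_{n+2}-x_{n+1}}{x_{n+1}-x_n},
\]
and the fraction tends to $P'(1)=1$. Hence $\Phi_1\circ P=\Phi_1+1$, and $\Phi_1$ is onto $\R$. By \eqref{eq:chain}, the distortion of $\Phi_1$ on $[x,P(x)]$ is at most $\int_x^1|(\log P')'|$. This tends to zero as $x\to1$.

The map $x\mapsto1-P^{-1}(1-x)$ is parabolic too, by the rules for differentiating an inverse function. If $\Phi$ is the coordinate just constructed for this map, put $\Phi_0(x)=-\Phi(1-x)$.
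\end{proof}

\subsection{The singularity disappears in the limit, proof of Theorem \ref{transit}}

\begin{proof}
We show that $\xi_n\to\xi\in(0,1)$ implies
\begin{equation}\label{eq:seq}
P_n^{k_n}(\xi_n)-1\to\Phi_0^{-1}(\Phi_1(\xi)+\theta).
\end{equation}
This is equivalent to \eqref{eq:limit}. It suffices to find a subsequence satisfying \eqref{eq:seq} in any given subsequence. Note that $P_n^j\to P^j$ uniformly for each fixed $j\in\Z$.

Write $\xi_n=P_n^{j_n}(\xi_n')$ with $\xi_n'\in A_n:=[x_0,P_n(x_0)]$. The integers $j_n$ are bounded, so we may take them equal and assume that $\xi_n'$ converges. The right-hand side of \eqref{eq:seq}, as a function of $\xi$, commutes with $P$. Therefore it is enough to treat the case $\xi_n\in A_n$. We may also assume that $P_n^{k_n}(\xi_n)-1$ converges to some $y\in[y_0,P(y_0)]$.

Fix a large integer $m$. As $n\to\infty$,
\[
\begin{aligned}
I_n&:=P_n^m(A_n)&&\to\ I:=[P^m(x_0),P^{m+1}(x_0)],\\
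I_n'&:=P_n^{k_n-m}(A_n)-1&&\to\ I':=[P^{-m}(y_0),P^{-m+1}(y_0)].
\end{aligned}
\]
Put $\delta_m=2\max\{1-P^m(x_0),P^{-m}(y_0)\}$, so that $\delta_m\to0$. The map $P_n^{k_n-2m}$ takes $I_n$ to $I_n'+1$. The intervals $P_n^l(I_n)$, $0\le l<k_n-2m$, have disjoint interiors, and for large $n$ they lie in $[1-\delta_m,1+\delta_m]$. The function $\log P_n'$ is continuous at $1$. So the distortion of $P_n^{k_n-2m}$ on $I_n$ is at most
\[
C\int_{-\delta_m}^{\delta_m}|x|^{-1/2}dx=4C\sqrt{\delta_m}.
\]
Let $n\to\infty$. We find that the relative position of $P^m(\xi)$ in $I$ differs from that of $P^{-m}(y)$ in $I'$ by $O(\sqrt{\delta_m})$.

Now let $m\to\infty$. By Definition~\ref{def:fatou}, the first relative position tends to $\Phi_1(\xi)-\Phi_1(x_0)$ and the second one to $\Phi_0(y)-\Phi_0(y_0)$. Hence $\Phi_0(y)=\Phi_1(\xi)+\theta$, as required.
\end{proof}

\subsection{Changing the Mather invariant, proof of Lemma \ref{surgery}}

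Part 1 below is the known phenomenon for families of circle diffeomorphisms, cf.\ \cite{S}. We give a short proof of the form we need. It uses Herman's theorem \cite{H}: a smooth circle diffeomorphism with rotation number $\alpha=(\sqrt5-1)/2$ is smoothly conjugate to the rotation by $\alpha$.

\begin{proof}
Let $\Phi_0,\Phi_1$ be Fatou coordinates of $P$, and let $f=\Phi_1\circ\Phi_0^{-1}$.

\proofpart{1}{there are $N$-rich diffeomorphisms arbitrarily close to $f$}

The rotation number of $f+\theta$ is continuous in $\theta$ and takes all real values. Choose $\theta$ so that it equals $\alpha$. Then $f+\theta=\Psi^{-1}\circ(\id+\alpha)\circ\Ps�i$ for a circle diffeomorphism $\Psi$. Put
\[
s(u)=u+\nu\sin(2\pi Nqu),\qquad \tilde f=\Psi^{-1}\circ(s+p/q)\circ\Psi-\theta .
\]
Take first $p/q$ close to $\alpha$ and then $\nu>0$ small. Then $\tilde f$ is as close to $f$ as we wish. The map $s$ commutes with the translation by $p/q$, so
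\[
(\tilde f+\theta)^q-p=\Psi^{-1}\circ s^q\circ\Psi .
\]
The function $s^q-\id$ has the same sign as $\sin(2\pi Nqu)$, which has $2Nq$ intervals of alternating signs in a period. Hence $\tilde f$ is $N$-rich.

\proofpart{2}{every $\tilde f$ close to $f$ is a Mather invariant of some $\psi\circ P$}

Put $\phi=\tilde f^{-1}\circ f$. Let $\zeta$ be a cut function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The map $G=\id+\zeta\cdot(\phi-\id)$ is a diffeomorphism of $\R$ close to the identity. On $(0,1)$ define
\[
\tilde\Phi_0=G\circ\Phi_0,\qquad \tilde\Phi_1=\tilde f\circ\tilde\Phi_0,\qquad \tilde P=\tilde\Phi_0^{-1}\circ(\id+1)\circ\tilde\Phi_0 .
\]
Since $\phi$ commutes with the unit translation, $\psi=\tilde P\circ P^{-1}$ is the identity outside $K=\Phi_0^{-1}([-2,3])$. Extend $\psi$ to a circle diffeomorphism. It tends to the identity as $\tilde f\to f$.

The map $\tilde P=\psi\circ P$ coincides with $P$ near the integers and exceeds the identity on $(0,1)$, so it is parabolic. We have $\tilde\Phi_0=\Phi_0$ near $0$, and $\tilde\Phi_1=\tilde f\circ\phi\circ\Phi_0=\Phi_1$ near $1$. Thus $\tilde\Phi_0,\tilde\Phi_1$ are Fatou coordinates of $\tilde P$, and the corresponding invariant is $\tilde f$.
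\end{proof}

\section{Proof of the Figure-eight theorem}\label{sec:eight}

\subsection{An integrable field}

Start with the projection of the torus $(\R/\Z)^2$ to its first factor. Let $\Sigma$ be a circle on which the second coordinate is constant. In a small disk disjoint from $\Sigma$, modify the projection by creating a cancelling pair of critical points, a saddle $S$ and an extremum. Call the new circle-valued function $H$, and add a constant so that $H(S)=0$.

The level curve through $S$ is a figure eight $\ell\cup m$. The loop $m$ bounds a disk containing the extremum, and the loop $\ell$ crosses $\Sigma$ once. The complement of $\ell$ and of the closed disk bounded by $m$ is an annulus. It is filled by the closed curves $H=\mathrm{const}\in(0,1)$, each crossing $\Sigma$ once. Remove a small open disk around the extremum and identify what remains with $T$. Thus $\partial T$ lies inside $m$.

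Near $S$ choose Morse coordinates in which $H=c\,\xi\eta$, $c>0$, on a neighborhood of the square $\Pi=\{|\xi|,|\eta|\le1\}$ that is disjoint from $\Sigma$. Let $X$ be the Hamiltonian field of $H$ for an area form chosen so that $X=\xi\partial_\xi-\eta\partial_\eta$ near $\Pi$. Put $u=\xi\eta$.

\subsection{Five functionals}

\begin{claim}\label{cl:nf}
For every field $v$ close to $X$ there are coordinates $(\xi,\eta)$ near $\Pi$ in which $v$, up to a positive factor, is
\begin{equation}\label{eq:nf}
\dot\xi=\xi,\qquad \dot\eta=-\eta\big(\lambda-\xi\eta\,h(\xi,\eta)\big),
\end{equation}
with a constant $\lambda$ and a smooth function $h$. They depend continuously on $v$, smoothly on the parameters in a family, and only on the restriction of $v$ to a neighborhood of $\Pi$. If $v$ already has the form \eqref{eq:nf}, they are the original coordinates.
\end{claim}

\begin{proof}
The invariant manifolds of the saddle are graphs over the axes, and they depend on $v$ as stated by the stable manifold theorem. Subtract the functions defining these graphs from the coordinates, and divide the field by a positive function. This gives $\dot\xi=\xi$, $\dot\eta=-\eta\,a(\xi,\eta)$. Put $\lambda=a(0,0)$.

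Multiply $\eta$ by $\exp\int_0^\xi(a(s,0)-\lambda)\,ds/s$. After this change $a(\xi,0)=\lambda$. Then multiply $\eta$ by $\exp\int_0^\eta(\lambda/a(0,s)-1)\,ds/s$. Now $a=\lambda$ on both axes, so $\lambda-a$ is divisible by $\xi\eta$.
\end{proof}

From now on $\Pi$ and $u=\xi\eta$ refer to these coordinates. Use $u$ as a chart on each side of $\Pi$. Following the orbits along $\ell$ and along $m$, from an exit side $|\xi|=1$ to an entrance side $|\eta|=1$, we get two smooth maps $L_\ell$ and $L_m$ defined near $u=0$. For $v=X$ both are the identity. Define
\[
\eps(v)=L_\ell(0),\qquad \Theta'(v)=\big(\lambda-1,\ L_m(0),\ L_\ell'(0)-1,\ L_m'(0)-1\big).
\]
The regularity stated in (i) follows from Claim~\ref{cl:nf} and the smooth dependence of solutions on parameters.

\subsection{The return map}

We say that a function $r$ on a one-sided neighborhood of $0$ is \emph{of type $a$} if
\[
r(u)=a\,u^2\log\frac1{|u|}+O(u^2),\qquad |r^{(i)}(u)|\le C_i|u|^{2-i}\log\frac1{|u|}\quad(i\ge1).
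\]
A smooth function that is $O(u^2)$ is of type $0$. By the chain rule, if $r_1$ and $r_2$ are of types $a_1$ and $a_2$, then $(\id+r_1)\circ(\id+r_2)-\id$ is of type $a_1+a_2$.

The next estimate is standard, see \cite{R}. We include a proof because we need it to be uniform in the field.

\begin{claim}\label{cl:dulac}
Let $\lambda=1$. In each quadrant of $\Pi$, the map from the entrance side to the exit side is $D=\id+r$, where $r$ is of type $h(0,0)$. The constant in $O(u^2)$, the constants $C_1,C_2$, and the interval on which the estimates hold are uniform for $v$ close to $X$.
\end{claim}

\begin{proof}
Let an orbit enter at $\eta=\sigma\in\{1,-1\}$ with $u=u_0\neq0$. Then $\xi=\sigma u_0e^t$, and the orbit leaves at the time $\tau=\log(1/|u_0|)$. By \eqref{eq:nf}, $\dot u=u^2h$. Writing $u=u_0z$, we get
\begin{equation}\label{eq:z}
\dot z=u_0z^2\,h(\sigma u_0e^t,\sigma ze^{-t}),\qquad z(0)=1,\qquad 0\le t\le\tau .
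\end{equation}
Since $|u_0|\tau$ is small, $z=1+O(|u_0|\tau)$. Along the orbit $h=h(0,0)+O(|u_0|e^t+e^{-t})$, and the integral of the error term over $[0,\tau]$ is bounded. Hence
\[
z(\tau)=1+h(0,0)u_0\tau+O(u_0).
\]
As $D(u_0)=u_0z(\tau)$, this is the required expansion.

Put $s=\log|u_0|$. Every partial derivative of the right-hand side of \eqref{eq:z} in $s$, $t$ and $z$ is $O(u_0)$. Indeed, these differentiations act on $h$ through the operators $\xi\partial_\xi$, $-\eta\partial_\eta$ and $\sigma e^{-t}\partial_\eta$, whose coefficients are bounded. Apply Gronwall's inequality to the successive variational equations. Each partial derivative of $z(s,t)$ of positive order is then $O(|u_0|\tau)$. So the same bound holds for all derivatives of $z(s,-s)$ in $s$. Since $d/ds=u_0\,d/du_0$, this gives the bounds for $r^{(i)}$.

Each constant depends on finitely many derivatives of $h$ only. This proves the uniformity.
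\end{proof}

Near the point of $\Sigma$ that lies on the stable separatrix close to $\ell$, let $x$ be the value of $u$ at which the forward orbit enters $\Pi$. Fix an extension of this chart to a coordinate $\Sigma\to\R/\Z$ for $v=X$. For nearby fields, glue the local chart to this fixed coordinate by a cut function. The result depends continuously on $v$.

\begin{claim}\label{cl:return}
Let $v$ be close to $X$ and $\Theta'(v)=0$. Then the first return map is defined on $\Sigma\setminus\{0\}$ and extends to a circle map $P_v$ that is uniformly continuous in $v$. Near $0$,
\[
P_v(x)=x+\eps(v)+r(x),
\]
where $r$ is of type $h(0,0)$ on one side of $0$ and of type $2h(0,0)$ on the other. The estimates are uniform in the same sense as in Claim~\ref{cl:dulac}.
\end{claim}

\begin{proof}
An orbit starting close to $x=0$ on one side passes the saddle once and leaves along $\ell$. On the other side it passes the saddle, follows $m$ from the outside, passes the saddle again, and leaves along $\ell$. The return maps are
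\[
L_\ell\circ D\qquad\text{and}\qquad L_\ell\circ D\circ L_m\circ D,
\]
where each $D$ is taken in the appropriate quadrant. The condition $\Theta'(v)=0$ means that $\lambda=1$, $L_m(u)=u+O(u^2)$ and $L_\ell(u)=\eps+u+O(u^2)$. The formula for $P_v$ follows from Claim~\ref{cl:dulac}.

Outside a fixed neighborhood of $x=0$, the orbits of $X$ return to $\Sigma$ in a bounded time. So the orbits of nearby fields also return, and the return map there is smooth and continuous in $v$. Together with the uniform estimate near $0$, this gives the continuity of $P_v$ in the uniform topology. All these orbits stay away from $\partial T$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{eight}]
\proofpart{1}{the field $v_*$}

Take a field $Y$ on $T$ with $dH(Y)=\sin^2\pi H$. Near $\Pi$ let
\[
Y=\frac{\sin^2\pi H}{H}\,\eta\partial_\eta .
\]
Away from $S$ use $\sin^2(\pi H)\,\nabla H/|\nabla H|^2$, and glue the two fields by a partition of unity. Put $v_*=X+\kappa Y$. Here $\kappa>0$ is so small that $S$ is the only singular point and Claims~\ref{cl:nf}--\ref{cl:return} apply in a neighborhood of $v_*$.

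Near $\Pi$ the field $v_*$ has the form \eqref{eq:nf} with $\lambda=1$ and $h(0,0)=\kappa\pi^2c>0$. The field $Y$ vanishes on $\ell\cup m$, so both loops survive. Along the orbits near the loops $\dot H=O(H^2)$, so $L_\ell'(0)=L_m'(0)=1$. Thus $\Theta(v_*)=0$. The function $H$ strictly increases along orbits in the annulus $0<H<1$. Hence $P_{v_*}(x)>x$ for $x\notin\Z$.

\proofpart{2}{property (i)}

Take a flow box on $\ell$, away from $\Pi$, with coordinates $(y,t)$ in which $v_*=\partial_t$ and $\ell=\{y=0\}$. Let $\varphi\ge0$ be a cut function supported in the box, independent of $y$ near $y=0$, and not identically zero on $\ell$. To first order, the field $\varphi\partial_y$ changes $L_\ell(0)$, while $\varphi y\partial_y$ changes $L_\ell'(0)$ and preserves $L_\ell(0)$. Neither field affects $\lambda$ or $L_m$.

Take two similar fields for $m$. Let the fifth field be $\eta\partial_\eta$ multiplied by a cut function equal to $1$ near $S$; it changes $\lambda$. In a suitable order, the derivative of $\Theta$ along these five fields is triangular with a nonzero diagonal.

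\proofpart{3}{property (ii)}

For $v$ close to $v_*$, the number $h(0,0)$ is bounded away from zero and positive. By Claim~\ref{cl:return} there is $\delta>0$, the same for all such $v$ with $\Theta'(v)=0$, such that $r(x)>0$ and $r'(x)>-1/2$ for $0<|x|\le\delta$. After $\delta$ is fixed, choose $\mathcal N$ so small that $P_v(x)>x$ on $[\delta,1-\delta]$. This gives Definition~\ref{def:adm}(b) when $\eps(v)\ge0$.

The bound for $r'$ shows that $P_v$ is $C^1$ with $P_v'(0)=1$, which gives (a). The bounds for the higher derivatives imply
\[
(\log P_v')^{(i)}(x)=O\Big(|x|^{1-i}\log\frac1{|x|}\Big)=O\big(|x|^{1/2-i}\big),
\]
uniformly in $v$ for $i=1$. This is (c).

\proofpart{4}{property (iii)}

Let $K'\subset(0,1)$ be a compact interval containing $K$ in its interior. Take a thin flow box $K'\times[-\tau,0]$ of $v$ that ends on $\Sigma$, with coordinates $(x,t)$ in which $v=\partial_t$. For small $\tau$ it is disjoint from the figure eight of $v$ and from a neighborhood of $\Pi$. It also misses the orbit arcs from $\Sigma$ to $\Pi$ that define the coordinate $x$.

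Let $\zeta(t)$ be a cut function equal to $0$ near $-\tau$ and to $1$ near $0$. Put
\[
\psi_t=\id+\zeta(t)(\psi-\id),\qquad w_\psi=\big((\partial_t\psi_t)\circ\psi_t^{-1}\big)\,\partial_x .
\]
This field is supported in the box and tends to zero as $\psi\to\id$. The orbits of $v+w_\psi$ cross the box by the map $\psi$. The perturbation changes neither the coordinates in $\Pi$ and on $\Sigma$, nor the germs of $L_\ell$ and $L_m$ at $0$. Therefore $\Theta(v+w_\psi)=0$ and $P_{v+w_\psi}=\psi\circ P_v$.
\end{proof}

This completes the proof of the Main theorem.

\end{document}
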